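# Exact snapshots of particle currents and the Hall response without switching off interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum-gas microscopes record particle currents by applying a beam splitter to pairs of lattice sites before imaging. For bosons, the established pulse is exact only if the on-site interaction $U$ is switched off or if no pair of sites holds more than one particle. Here, we prove that neither condition is necessary. For any $U\neq0$ and any maximal tunneling $t$, modulating the tunneling in a statically tilted double well realizes the beam splitter without error. A single waveform serves all occupations up to a cutoff $n$, and its duration is polynomial in $n$. For sufficiently strong interactions, a duration $O(\sqrt{n\log n}/t)$ suffices, and a speed limit shows that this is optimal up to the logarithm. The full distribution of locally resolved currents is thus accessible with interactions left on. Moreover, the current and polarization that define the Hall response of flux ladders can be sampled without bias, even if the microscope detects only parities.

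## I. Introduction

Snapshots of quantum simulators are usually taken in the occupation basis, in which particle currents are invisible. Keßler and Marquardt proposed to isolate pairs of sites and to let the atoms tunnel for a quarter period, which maps the bond current onto a population imbalance [1]. Buser, Schollwöck, and Grusdt applied this two-site transformation to interacting flux ladders. They obtained current distributions, the Hall polarization, and the Hall voltage from simulated snapshots [2]. The readout has since been demonstrated with single-bond resolution [3], and it has been used in strongly interacting flux ladders [4] and in superconducting lattices [5,6].

The mapping is a single-particle identity. References [1–3] therefore ask for the interaction to be turned off during the pulse, for instance with a Feshbach resonance or by diluting the gas. Otherwise, multiply occupied pairs are misread. Weak coupling to an ancilla gives access to currents and their correlations in interacting systems [7], but it is not a projective current measurement. Parity projection is a second limitation. It reduces the observed current by up to 25% in the example of Ref. [1].

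Interacting double wells are known to be controllable at fixed particle number [8], and globally driven superlattices are universal in the Lie-algebraic sense [9]. Recently, Rudolph et al. showed that number-conserving unitaries can be approximated efficiently in all sectors below a cutoff [10]. Their elementary gates include the ideal beam splitter, which is the operation that is missing here. To our knowledge, neither an exact beam splitter of polynomial duration under a permanent interaction nor the time that it requires has been established.

In this paper, we construct such a beam splitter and bound its duration from both sides. We build on occupation-selective tunneling in tilted lattices [11], on multi-frequency spin rotations in anharmonic ladders [12], and on composite pulses that resolve number-dependent dynamics in qubit–oscillator systems [13–15]. All results are analytical.

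The remainder is arranged as follows. Section II introduces the model and states the results. In Sec. III, we develop the driving schemes. In Sec. IV, we remove their residual error, and in Sec. V, we derive the speed limit. Section VI addresses the Hall response, and Sec. VII contains a summary.

## II. Interacting double-well model

We consider lattice bosons with on-site interaction $\frac U2\sum_i n_i(n_i-1)$ and set $\hbar=1$. A bond with hopping term $-t_b e^{i\phi}a^\dagger b+\mathrm{H.c.}$ carries the current

$$J=-it_be^{i\phi}a^\dagger b+\mathrm{H.c.}\tag{1}$$

We write $N=n_a+n_b$, $S_+=S_-^\dagger=a^\dagger b$, and $S_z=(n_a-n_b)/2$. The sector with $N$ particles is a spin $N/2$, with levels labeled by the eigenvalue $m$ of $S_z$. The transformation of Refs. [1,2] is

$$B_\phi=e^{-i\frac\pi4(e^{i\phi}S_++\mathrm{H.c.})},\qquad B_\phi^\dagger(n_a-n_b)B_\phi=J/t_b .\tag{2}$$

For the readout, the lattice is split into isolated double wells. Up to a function of $N$, each is governed by

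$$H(\tau)=US_z^2+\Delta S_z-g(\tau)(S_++S_-),\qquad 0\le g(\tau)\le t .\tag{3}$$

We take $U>0$. The attractive case is identical, with $|U|$ in all bounds. Operators are restricted to $N\le n$, where $n\geq1$, and $\|\cdot\|$ is the operator norm. The symbol $C$ and the constants implied by $O(\cdot)$ are absolute unless stated otherwise.

We say that a waveform *realizes* $G$ if its propagator equals $G$ up to a phase in each sector. We establish three results.

**(A) Exact transformations.** Let $G=\bigoplus_{N\le n}G_N$ with arbitrary $G_N\in SU(N+1)$, for instance $G=B_\phi$. For all $U$ and $t$, and at the constant tilt $\Delta=nU$, there is a piecewise continuous waveform $g$ that realizes $G$ in a time

$$T\le C\left(n^3/t+n^{10}/U\right).\tag{4}$$

**(B) Fast beam splitter.** There is a threshold $u_0(n)$ such that, for $U/t\ge u_0(n)$, the beam splitter $B_\phi$ is realized exactly in a time

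$$T\le C\sqrt{n\log(n+1)}\,/\,t .\tag{5}$$

If an error $\epsilon\le1$ in operator norm is tolerated, then $U/t\ge Cn^{5/2}\sqrt{\log(n+1)}/\epsilon$ suffices.

**(C) Speed limit.** Allow any tilt $\Delta(\tau)$ and any complex tunneling of modulus at most $t$. Suppose that the final occupations identify a uniformly chosen current eigenstate of the sector $N=n$ with probability at least $0.96$, under some one-to-one assignment of outcomes. Then

$$tT\ge\tfrac1{70}\min\left\{\sqrt n,\,(nU/t)^{1/4}\right\}-1 .\tag{6}$$

Suppose that $B_\phi$ is realized on a set of disjoint bonds. The projector onto an outcome $(n_a,n_b)$ with $N\le n$ then pulls back to the joint spectral projector of $N$ and $J$. Hence, for every many-body state, each snapshot with $N\le n$ on these bonds has exactly its ideal probability. Bonds above the cutoff are recognized in the snapshot itself, because $N$ is conserved. The limit of three bosons per site used in Ref. [2] corresponds to $n=6$.

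For $g=0$ and $\Delta/U$ an integer, the evolution over the revival time $T_0=2\pi/U$ is a phase in each sector [16]. Such an idle period can be used to imprint $e^{-i(\phi-\phi_0)S_z}$ with an additional, bond-dependent tilt. Since $B_\phi$ and $B_{\phi_0}e^{-i(\phi-\phi_0)S_z}$ yield the same snapshots, one waveform serves bonds with different Peierls phases.

## III. Driving the double well

We begin with an elementary approximate scheme in Sec. III A. The tools for the exact results follow in Secs. III B and III C. We work in the interaction picture of $H_0=US_z^2+\Delta S_z$. Up to sector phases, it agrees with the laboratory frame once we idle until the next multiple of $T_0$.

### A. Pulse train at the revival times

Set $\Delta=0$ and apply $r\ge U/(8t)$ rectangular pulses of height $t$ and width $w=\pi/(4rt)$, centered at $T_0,2T_0,\dots,rT_0$. With $H_1=-2tS_x$, each pulse contributes $e^{iwH_0/2}e^{-iw(H_0+H_1)}e^{iwH_0/2}$. By the second-order Trotter bound [17], this differs from $e^{-iwH_1}$ by at most

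$$\tfrac{w^3}{12}\|[H_1,[H_1,H_0]]\|+\tfrac{w^3}{24}\|[H_0,[H_0,H_1]]\| .$$

The first commutator is $8t^2U(S_z^2-S_y^2)$ and has norm at most $2t^2Un^2$. The second is tridiagonal, with entries of modulus $\frac12tU^2k^2\sqrt{(N+1)^2-k^2}$, where $k=2m+1$. Its norm is at most $2tU^2(n+1)^3/\sqrt{27}$. Since $e^{-irwH_1}=B_\pi$, the propagator $W$ obeys

$$\|W-B_\pi\|\le\frac1{r^2}\left[\frac{n^2U}{12\,t}+\frac{(n+1)^3U^2}{128\,t^2}\right].\tag{7}$$

At fixed $U/t$ and fixed accuracy, this explicit scheme takes a time $O(n^{3/2}/t)$.

### B. Multi-tone modulation

From now on, $\Delta=nU$. We refer to the levels $m$ and $m+1$ of the sector $N$ as the pair $(N,k)$, with $k=2m+1$, and we decompose

$$S_+=\sum_{|k|<n}A_k,\qquad A_k=\sum_N c_{N,k}|N,m+1\rangle\langle N,m|,\qquad c_{N,k}=\tfrac12\sqrt{(N+1)^2-k^2}.\tag{8}$$

The second sum runs over $N=|k|+1,|k|+3,\dots$ up to $n$. The couplings satisfy

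$$1\le c_{N,k}\le(n+1)/2,\qquad c_{N+2,k}-c_{N,k}\ge1 .\tag{9}$$

The last inequality holds because $\sqrt{x^2-k^2}$ has slope at least one. The interaction-picture Hamiltonian is $V(\tau)=-g(\tau)\sum_ke^{i(k+n)U\tau}A_k+\mathrm{H.c.}$ Thus, each $A_k$ has its own positive frequency, which we call tone $k$.

A *step* is a complex vector $z=(z_k)$, with cost $\|z\|_*=\max_x|\sum_kz_ke^{-ikx}|$. To run it at a rate $\lambda\le t/4$, we apply

$$g(\tau)=2\lambda\Big[1-\mathrm{Re}\sum_k\frac{z_k}{\|z\|_*}e^{-i(k+n)U\tau}\Big]\tag{10}$$

for a time $\|z\|_*/\lambda$. Note that $0\le g\le4\lambda\le t$. The average of $V$ over $T_0$ is $\bar V=\lambda\|z\|_*^{-1}\sum_kz_kA_k+\mathrm{H.c.}$ During the step, it generates

$$P(z)=\exp\Big[-i\Big(\sum_kz_kA_k+\mathrm{H.c.}\Big)\Big].\tag{11}$$

A *program* is a list of $M$ steps with total cost $\Theta$, and it lasts $\Theta/\lambda$. Its *ideal unitary* $\bar W$ is the product of the $P(z)$. Reversing the list and negating the steps inverts $\bar W$. The true propagator $W$ has unit determinant in each sector. It depends continuously on the steps, including at $z=0$, where the duration vanishes.

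We compare $W$ and $\bar W$ by the usual integration by parts [18]. Both $\|V\|$ and $\|\bar V\|$ are at most $v=4\lambda n$. Within one step, let $K$ be the integral of $V-\bar V$ from the start of the step. It vanishes after every full period, so $\|K\|\le vT_0$. The propagators of this step obey

$$\bar W^\dagger W-1=-i\bar W^\dagger KW-\int\bar W^\dagger(\bar VK-KV)W\,d\tau .$$

Adding the errors of all steps gives

$$\|W-\bar W\|\le\delta:=\frac{8\pi\lambda n}{U}\,(M+8n\Theta).\tag{12}$$

### C. Resolving the particle number

One tone drives many sectors at once. We separate them through their couplings $c_{N,k}$. With Pauli matrices on each pair, define

$$R_\psi(\theta)=e^{-i\theta(\sigma_x\cos\psi+\sigma_y\sin\psi)/2}.\tag{13}$$

Put $z_\circ=\pi/(n+2)$. The single-tone step $z_k=z_\circ e^{-i\psi}$ acts on the pair $(N,k)$ as $R_\psi(\theta_N)$, with $\theta_N=2z_\circ c_{N,k}$. By Eq. (9), the points $0$ and $\pm\theta_N$ are separated by at least $2\pi/(n+2)$ on the circle. We use two published results.

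*Bounded interpolation* (Ref. [19], Proposition 2.1). Let $\ell\ge128$, and assign values of unit modulus to points on the circle that are separated by at least $4\pi/\ell$. Then there is a trigonometric polynomial $q$ of degree at most $\ell$ that takes these values and satisfies $|q|\le1$ everywhere.

*Quantum signal processing* (Ref. [20], Theorem 1). Let $F$ be a trigonometric polynomial of degree at most $\ell$ with real Fourier coefficients, $|F|\le1$, and $F(0)=1$. Then there are phases $\psi_1,\dots,\psi_{2\ell}$ such that $\langle+|R_{\psi_{2\ell}}(\theta)\cdots R_{\psi_1}(\theta)|+\rangle=F(\theta)$ for all $\theta$, where $\sigma_x|+\rangle=|+\rangle$.

Take $\ell=\max\{128,2n+4\}$ and arbitrary angles $\alpha_N$. Choose $q(0)=1$ and $q(\pm\theta_N)=e^{\mp i\alpha_N/2}$, and put $F(\theta)=[q(\theta)+\overline{q(-\theta)}]/2$. This polynomial has real coefficients and takes the same prescribed values. An $SU(2)$ matrix whose $|+\rangle$ diagonal element is $e^{-i\alpha_N/2}$ equals $R_0(\alpha_N)$. Hence, the resulting program applies $R_0(\alpha_N)$ to each pair $(N,k)$. A common shift of the phases changes the rotation axis.

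By Euler's decomposition, three such programs apply an arbitrary and independent $SU(2)$ matrix to every pair of tone $k$. We call this a *gate*. It consists of $6\ell=O(n)$ steps of modulus $z_\circ$, so its cost is $O(1)$.

We also need rotations whose programs depend continuously on a parameter. Let $Z$ be the gate that equals $-i\sigma_z$ on one pair $(N,k)$ and the identity elsewhere. For a single-tone step $z$,

$$P(z)\,Z\,P(-z)\,Z^\dagger=e^{-2ic_{N,k}(z_k\sigma_++\mathrm{H.c.})}\tag{14}$$

on that pair, while all other levels are unaffected. Conjugation with a fixed gate turns Eq. (14) into a rotation about $\sigma_z$ with a continuously adjustable angle.

## IV. Exact two-site transformations

In Sec. IV A, we show how the error (12) can be removed completely. Results (A) and (B) follow in Secs. IV B and IV C.

### A. Removing the averaging error

Topological arguments are a standard route from approximate to exact control; see, for instance, Ref. [21]. We need a quantitative version. Let $\mathfrak g$ be the space of Hermitian operators that conserve $N$ and are traceless in each sector, and let $0<\rho\le1/(n+1)$. Consider programs whose steps depend continuously on $X\in\mathfrak g$ for $\|X\|\le\rho$, and suppose that

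$$\|\bar W(X)-e^{-iX}G\|\le\rho/4,\qquad\delta\le\rho/4 .\tag{15}$$

Then one of these programs satisfies $W(X)=G$ exactly.

To see this, put $E(X)=e^{iX}W(X)G^\dagger$, so that $\|E-1\|\le\rho/2$. The principal logarithm $\Phi(X)=-i\log E(X)$ is continuous and Hermitian, with $\|\Phi\|\le\pi\rho/4<\rho$. In each sector, $\det E=1$, so the trace of $\Phi$ is a multiple of $2\pi$. Its modulus is below $(n+1)\rho\le1$, so it vanishes.

Thus, $\Phi$ maps a closed ball of $\mathfrak g$ into itself, and Brouwer's theorem provides a fixed point. There, $E(X)=e^{iX}$, which means $W(X)=G$.

### B. Arbitrary interaction strength

By Givens elimination, each $G_N$ is a product of $O(n^2)$ rotations of adjacent levels [22]. Hence, $G$ is the ideal unitary of $O(n^3)$ gates. We append a program that approximates $e^{-iX}$.

Split $X$ into its diagonal part and the parts $X_s$ that contain the off-diagonal entries $(m,m')$ with $m+m'=s$. There are at most $2n$ parts. Each has at most one nonzero entry per row and column, and thus norm at most $\|X\|$. By the first-order Trotter bound, the product of their exponentials differs from $e^{-iX}$ by at most $2n^2\|X\|^2$. The first condition in Eq. (15) then holds with $\rho=1/(8n^2)$.

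Each exponential is implemented exactly. The diagonal part is a sum of $O(n^2)$ commuting terms $x_{N,k}\sigma_z$ with $|x_{N,k}|\le n\|X\|\le1$, for which we use the continuous rotations of Sec. III C.

The exponential of $X_s$ is a product of commuting two-level rotations. For given $m<m'$, at most $n$ fixed gates move the level $m'$ to $m+1$, up to a known phase, in all sectors simultaneously. We then apply Eq. (14) in each of the at most $n$ sectors that contain both levels, and we undo the move. There are $O(n^2)$ choices of $(m,m')$.

Altogether, the program is continuous in $X$ and has $\Theta=O(n^3)$ and $M=O(n^4)$. Equation (12) gives $\delta=O(\lambda n^5/U)$. The second condition in Eq. (15) is therefore met by $\lambda=\min\{t/4,\,U/(C'n^7)\}$, with a sufficiently large constant $C'$. The duration is at most $\Theta/\lambda+T_0$, which proves (A).

### C. Strong interactions

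Ideally, $B_\phi$ is the single step $z_k=\frac\pi4e^{i\phi}$. Its cost is of order $n$, because all tones interfere constructively once per period. We lower this peak by scrambling their signs, following the idea of Salem and Zygmund [23].

Consider $O(n)$ steps with entries of modulus at most $\beta$, and multiply tone $k$ in all of them by an independent random sign. Fix a step and a value of $x$. By Hoeffding's inequality, the real part of $\sum_k\pm z_ke^{-ikx}$ exceeds $y\beta\sqrt{2n}$ in modulus with probability at most $2e^{-y^2/2}$, and so does the imaginary part. By Bernstein's inequality, the sum reaches half of its maximal modulus on a grid of $7n$ equally spaced values of $x$. A union bound over $O(n^2)$ events shows that, for some choice of signs, every step has cost

$$O\big(\beta\sqrt{n\log(n+1)}\big).\tag{16}$$

First, choose such signs $\eta_k$ for the single step above, and put $z_k=\frac\pi4e^{i\phi}\eta_k$. In each sector, define a diagonal unitary $D$ by $D_{m+1}=\eta_{2m+1}D_m$, and fix its overall phase by $\det D=1$. Then $D^\dagger A_kD=\eta_kA_k$, and

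$$B_\phi=D^\dagger P(z)D .\tag{17}$$

Second, $D$ is a product of $\sigma_z$ rotations on adjacent levels, so it requires one gate per tone. Two distinct tones share a level only if they differ by two. Hence, all gates with $k\equiv0,1 \pmod 4$ can run simultaneously, and likewise those with $k\equiv2,3\pmod 4$. This yields $12\ell$ steps with entries of modulus at most $z_\circ$.

Negating all steps of one tone conjugates its gate by $\sigma_z$, which leaves a $\sigma_z$ rotation unchanged. We may therefore apply Eq. (16) again, with $\beta=z_\circ$. Since $\ell z_\circ=O(1)$, the program for Eq. (17) has $M=O(n)$ and $\Theta=O(\sqrt{n\log(n+1)})$. At $\lambda=t/4$, its duration obeys Eq. (5), and Eq. (12) gives the approximate statement in (B).

For the exact statement, we need a correction of cost $O(1)$. We use an argument of the Chow–Rashevskii type. Let $h$ range over $A_k+A_k^\dagger$ and $i(A_k-A_k^\dagger)$. For $s>0$, let $\mathfrak v_s\subseteq\mathfrak g$ be the real span of all $QhQ^\dagger$, where $Q$ is the ideal unitary of a program of cost at most $s$. These spaces are nested and finite dimensional. Hence, they coincide with a single space $\mathfrak v$ for all $s$ up to some $s_0>0$.

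Conjugation with a step of cost at most $s_0/2$ maps $\mathfrak v_{s_0/2}$ into $\mathfrak v_{s_0}$, so it preserves $\mathfrak v$. Every step can be subdivided, and by Sec. IV B the ideal unitaries exhaust $\prod_NSU(N+1)$. Thus, $i\mathfrak v$ is an ideal of $\bigoplus_N\mathfrak{su}(N+1)$. Since $\mathfrak v$ contains $S_x$, which is nonzero in every sector with $N\ge1$, we conclude that $\mathfrak v=\mathfrak g$.

We can therefore pick a basis $Q_ih_iQ_i^\dagger$ of $\mathfrak g$ in which every $Q_i$ costs at most $1/\dim\mathfrak g$. For $X=\sum_ix_iQ_ih_iQ_i^\dagger$, we append the program

$$\prod_iQ_ie^{-ix_ih_i}Q_i^\dagger=e^{-iX}+O_n(\|X\|^2),$$

whose cost is at most $2+\sum_i|x_i|$. For a sufficiently small $\rho$, which depends only on $n$, this cost is at most three and the first condition in Eq. (15) holds. At $\lambda=t/4$, the second condition holds once $U/t$ exceeds a threshold $u_0(n)\ge1$. This proves (B).

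## V. Speed limit for current snapshots

We now derive (C). A rotating frame absorbs $\Delta(\tau)$ into the phase of the tunneling without changing $S_z$. It thus suffices to consider $H=US_z^2-(gS_++\mathrm{H.c.})$ with complex $|g(\tau)|\le t$. We assume $nU\ge t$, since Eq. (6) is trivial otherwise. We work in the sector $N=n$, of dimension $d=n+1$, and use the norm $\|O\|_2^2=\mathrm{tr}(O^\dagger O)/d$.

Let $m(\mu)$ be the outcome assigned to the current eigenstate $|\mu\rangle$, and put $\tilde S=\sum_\mu m(\mu)|\mu\rangle\langle\mu|$. An error occurs with probability at most $1/25$ and shifts the outcome by at most $n$. Hence, $\|W^\dagger S_zW-\tilde S\|_2\le n/5$. Moreover, $\langle\mu|S_z|\mu\rangle=0$, so $\|\tilde S-S_z\|_2^2=2\|S_z\|_2^2=n(n+2)/6$. It follows that

$$\|W^\dagger S_zW-S_z\|_2\ge n/5 .\tag{18}$$

Next, we bound the change of $S_z$ during an interval of length $\tau\le\pi/U$. We reset the clock at its start and write $k_m=2m+1$ and $c_m=c_{n,k_m}$, with $c_m=0$ for transitions outside the sector. In the interaction picture, $V=-(V_++V_+^\dagger)$ and $Y(s):=\int_0^si[V,S_z]\,ds'=Y_++Y_+^\dagger$, where

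$$V_+=g(s)\sum_mc_me^{ik_mUs}|m+1\rangle\langle m|,\qquad Y_+=i\sum_mc_me^{ik_mUs}F_m|m+1\rangle\langle m|,$$

and $F_m=\int_0^sg(s')e^{-ik_mU(s-s')}ds'$. Integration by parts gives

$$W^\dagger S_zW-S_z=W^\dagger Y(\tau)W-i\int_0^\tau W^\dagger[V,Y]W\,ds .\tag{19}$$

The functions $e^{ik_mUs'}$ are orthogonal on $[0,\pi/U]$. With $\gamma^2=\pi t^2\tau/U$, Bessel's inequality yields

$$\sum_m|F_m|^2\le\gamma^2,\qquad\sum_m|F_{m+1}-F_m|^2\le(2Us)^2\gamma^2 .\tag{20}$$

Since $c_m\le d/2$, we obtain $\|Y\|_2\le\gamma\sqrt{d/2}$.

The commutator $[V_+,Y_+]$ has entries of modulus $|g|c_mc_{m+1}|F_{m+1}-F_m|$. The commutator $[V_+,Y_+^\dagger]$ is diagonal, with entries of modulus

$$|g|\,\big|c_{m-1}^2F_{m-1}-c_m^2F_m\big|=|g|\,\big|2mF_m+c_{m-1}^2(F_{m-1}-F_m)\big| .$$

The other two terms of $[V,Y]$ are adjoints of these, up to signs. Equation (20) and $|2m|\le d$ therefore give $\|[V,Y]\|_2\le2t\gamma\sqrt d\,(1+dUs)$. Inserting this into Eq. (19), we find

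$$\|W^\dagger S_zW-S_z\|_2\le\gamma\sqrt d\,\big(2^{-1/2}+2t\tau+tdU\tau^2\big).\tag{21}$$

Choose $\tau_0=\min\{\pi/U,(tdU)^{-1/2}\}$, so that $t\tau_0\le1$ and $tdU\tau_0^2\le1$. For $\tau\le\tau_0$, the right-hand side of Eq. (21) is at most $7dt\tau_0/\kappa$, where

$$\kappa=\sqrt{dU\tau_0}=\min\big\{\sqrt{\pi d},\,(dU/t)^{1/4}\big\}.$$

The protocol consists of at most $T/\tau_0+1$ such intervals. By unitary invariance and the triangle inequality, their contributions add. Equation (18) then implies $n/5\le7dt(T+\tau_0)/\kappa$. Using $n/d\ge1/2$ and $t\tau_0\le1$, we arrive at Eq. (6).

In particular, at fixed $U\ne0$, no waveform of finite duration works for all occupations. For $U/t\ge\max\{n,u_0(n)\}$, the bounds (5) and (6) agree at large $n$ up to a factor of order $\sqrt{\log n}$.

## VI. Sampling the Hall response of flux ladders

For a two-leg ladder with $L$ rungs, the transverse polarization and the longitudinal current are

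$$p_y=\frac1{4L}\sum_{\text{rungs}}\langle n_{\rm upper}-n_{\rm lower}\rangle,\qquad j_x=\frac1{2L}\sum_{\text{leg bonds}}\langle J\rangle .\tag{22}$$

The Hall polarization is $P_{\rm H}=p_y/j_x$. In Refs. [2,24], the Hall voltage is estimated as $V_{\rm H}=P_{\rm H}(\mu_y/p_y)$, where the second factor comes from a separate run with a transverse bias $\mu_y$. We assume that the state is supported on $N\le n$ for every bond.

With number-resolved imaging, we apply the exact beam splitter to every other bond of each leg. A snapshot then contains the currents on these bonds and the population of each leg. The remaining currents follow from the shifted pattern. The data have exactly the distribution assumed in Ref. [2]. Thus, the estimators and statistical errors of that work carry over with interactions left on.

Result (A) also removes the need to resolve occupation numbers. Let $O$ be $J/t_b$ or $n_a-n_b$. In the sector $N$, its eigenvalues are $o=N,N-2,\dots,-N$. For each snapshot, draw an integer $y\in\{0,\dots,n-1\}$ and two signs $\xi$ and $\zeta$, independently and uniformly. For $o\neq0$, define

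$$s(o)=\begin{cases}\operatorname{sgn}o,&|o|>y,\\ \zeta\operatorname{sgn}o,&|o|\le y.\end{cases}$$

Choose $G$ such that it maps the eigenvector with $o\ne0$ to a Fock state with $(-1)^{n_a}=\xi s(o)$. The eigenvector with $o=0$, which exists for even $N$, is mapped to a state with even $n_a$. This is possible because $s(-o)=-s(o)$, and because a sector contains equally many even and odd values of $n_a$, apart from one extra even value for even $N$.

The average of $s(o)$ is $o/n$, and the contribution of $o=0$ cancels in the average over $\xi$. Hence,

$$\mathbb E\big[\,n\,\xi\,G^\dagger(-1)^{n_a}G\,\big]=O .\tag{23}$$

Each of the $4n$ transformations is realized exactly by (A). Therefore, $n\xi(-1)^{n_a}$ is an unbiased estimator of $\langle O\rangle$ that uses a single parity. The same random choice may be used on all bonds.

By Hoeffding's inequality, $\mathcal N$ snapshots determine the bond average of $\langle O\rangle$ to within $n\sqrt{2\ln(2/p)/\mathcal N}$, with probability at least $1-p$. The rungs and the two leg patterns supply all expectation values that enter $P_{\rm H}$ and $V_{\rm H}$.

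## VII. Summary

We showed that projective current snapshots of interacting bosons can be exact without turning off the interaction. A static tilt and a modulated barrier realize the beam splitter, and any other number-conserving two-site unitary, in a time polynomial in the occupation cutoff. For strong interactions, the shortest beam splitter takes a time of order $\sqrt n/t$, up to a factor $\sqrt{\log n}$. As a consequence, the current and polarization behind the Hall response can be sampled without bias from either number-resolved or parity-projected images.

The results apply to the single-band model (3) with a known value of $U$. The tilt and the modulation frequencies, which reach $(2n-1)U$, must stay below the band gap. A miscalibration $\delta U$ adds an error of at most $|\delta U|n^2T/8$.

The exact waveforms involve a fixed point whose existence we proved, but for which we give no efficient algorithm. The pulse train of Sec. III A is fully explicit and is the natural starting point for experiments. We did not estimate $u_0(n)$. At fixed $U/t$, a gap remains between the lower bound $n^{1/4}$ and the upper bounds $n^{3/2}$ for fixed accuracy and $n^{10}$ for zero error.

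## References

[1] S. Keßler and F. Marquardt, Phys. Rev. A **89**, 061601(R) (2014).

[2] M. Buser, U. Schollwöck, and F. Grusdt, arXiv:2110.14952.

[3] A. Impertro et al., Phys. Rev. Lett. **133**, 063401 (2024).

[4] A. Impertro et al., Nat. Phys. **21**, 895 (2025).

[5] B. Du, R. Suresh, S. López, J. Cadiente, and R. Ma, arXiv:2403.11967.

[6] M. Molinelli et al., arXiv:2603.16993.

[7] K. T. Geier, J. Reichstetter, and P. Hauke, arXiv:2106.12599.

[8] M. C. Tichy, M. K. Pedersen, K. Mølmer, and J. F. Sherson, arXiv:1301.2991.

[9] H.-Y. Hu et al., arXiv:2508.19075.

[10] D. Rudolph et al., arXiv:2609.40226.

[11] R. Ma et al., Phys. Rev. Lett. **107**, 095301 (2011).

[12] E. Champion, Z. Wang, R. Parker, and M. Blok, arXiv:2405.15857.

[13] B. Mischuck and K. Mølmer, Phys. Rev. A **87**, 022341 (2013).

[14] Y. Liu, J. Sinanan-Singh, M. T. Kearney, G. Mintzer, and I. L. Chuang, arXiv:2105.02896.

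[15] A. Majumdar, J. M. Martyn, Y. Liu, and N. Wiebe, arXiv:2606.26085.

[16] M. Greiner, O. Mandel, T. W. Hänsch, and I. Bloch, Nature **419**, 51 (2002).

[17] A. M. Childs, Y. Su, M. C. Tran, N. Wiebe, and S. Zhu, Phys. Rev. X **11**, 011020 (2021).

[18] D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum **6**, 737 (2022).

[19] E. J. Candès and C. Fernandez-Granda, Commun. Pure Appl. Math. **67**, 906 (2014).

[20] G. H. Low and I. L. Chuang, Phys. Rev. Lett. **118**, 010501 (2017).

[21] U. Boscain, J.-P. Gauthier, F. Rossi, and M. Sigalotti, Commun. Math. Phys. **333**, 1225 (2015).

[22] M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Phys. Rev. Lett. **73**, 58 (1994).

[23] R. Salem and A. Zygmund, Acta Math. **91**, 245 (1954).

[24] M. Buser, S. Greschner, U. Schollwöck, and T. Giamarchi, Phys. Rev. Lett. **126**, 030501 (2021).
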